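\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\K}{\mathrm K}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}

\title[Traces and comparison along homotopies of twists]{Traces and comparison along homotopies of twists on amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L35, 46L80, 22D25}
\keywords{Twisted group $\mathrm C^*$-algebra, simplicity, unique trace, strict comparison, K-theory}

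\begin{document}

\begin{abstract}
We show that a simple reduced twisted group $\mathrm C^*$-algebra can have more than one tracial state, which answers a question of B\'edos and Omland, and that it can fail strict comparison. Both happen along a single homotopy of twists on a torsion-free amenable group. The algebras in the interior of the homotopy are simple, have the same $\K$-theory, and have uncountably many extremal traces. They absorb the Jiang--Su algebra exactly at the irrational parameters. For the question on traces we also give an example with two generators.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group $G$ and a $2$-cocycle $\sigma\colon G\times G\to\TT$ determine a reduced twisted group $\mathrm C^*$-algebra $C^*_r(G,\sigma)$ with a canonical faithful trace. Without a twist, this algebra is never simple for a non-trivial amenable group. With a twist it often is, as the irrational rotation algebras and the CAR algebra show.

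There are two basic questions about the simple algebras that arise in this way.
\begin{enumerate}
\item[(I)] If $C^*_r(G,\sigma)$ is simple, is the canonical trace its only tracial state?
\item[(II)] If $C^*_r(G,\sigma)$ is simple, does it have strict comparison?
\end{enumerate}
Question (I) is left open in the work of B\'edos and Omland \cite{BO16,BO18}, even for amenable groups. Question (II) is the twisted form of the strict comparison problem for $\mathrm C^*$-simple groups (see \cite{AGKP,RTV}). To our knowledge neither has been answered. Our main result gives a negative answer to both. We write $\cZ$ for the Jiang--Su algebra.

\begin{thmx}\label{A}(see Section \ref{S:homotopy})
There are a countable, torsion-free, locally virtually nilpotent group $G$ and a $2$-cocycle $\omega\colon G\times G\to\ZZ$ such that the algebras $B_t=C^*_r(G,e^{2\pi it\omega})$, for $0<t<1$, have the following properties.
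\begin{enumerate}
\item Each $B_t$ is simple and has uncountably many extremal tracial states.
\item The groups $\K_*(B_t)$ do not depend on $t$.
\item If $t$ is irrational, then $B_t$ is $\cZ$-stable.
\item If $t$ is rational, then $\K_0(B_t)$ is not weakly unperforated and $B_t$ has infinite radius of comparison. In particular, $B_t$ fails strict comparison, is not $\cZ$-stable, and has infinite nuclear dimension.
\end{enumerate}
\end{thmx}

The answer to (I) stays negative for finitely generated groups.

\begin{thmx}\label{B}(see Section \ref{S:appl})
There are a torsion-free elementary amenable group $G^*$ with two generators and a $2$-cocycle $\omega^*\colon G^*\times G^*\to\ZZ$ such that, for all $0<t<1$, the algebra $C^*_r(G^*,e^{2\pi it\omega^*})$ is simple and has uncountably many extremal tracial states.
\end{thmx}

The earlier results on (I) are all positive. For the trivial cocycle, simplicity implies uniqueness of the trace by a theorem of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO}. Bryder and Kennedy \cite{BK} showed that every twist on a $\mathrm C^*$-simple group gives a simple algebra with a unique trace. Among amenable groups, (I) was settled by Slawny \cite{Sl} for abelian groups, by Packer \cite{Pa} for nilpotent groups, and by B\'edos and Omland \cite{BO16} for FC-hypercentral groups. The last class contains all virtually nilpotent groups. Theorem \ref{A} shows that the conclusion does not pass to their increasing unions.

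The same is true of (II). Strict comparison was proved for free groups and many others by Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP}, and twisted versions are due to Raum, Thiel and Vilalta \cite{RTV}. Simple twisted group algebras of infinite, finitely generated, virtually nilpotent groups are $\cZ$-stable by \cite{EGM,Wi}. Omland \cite{Om} recently studied selflessness for infinite amenable groups, where it amounts to a unique trace together with $\cZ$-stability. By Theorem \ref{A}, simplicity implies neither condition. In particular, there are simple nuclear twisted group algebras outside the scope of the Elliott classification theorem.

In B\"onicke's paper \cite{Bo}, a continuous family of twists is treated as one twist on a larger groupoid, and the Going-Down principle shows that all fibres have the $\K$-theory of the whole family. For groups this goes back to \cite{ELPW}. The invariance theorem gives part (2) of Theorem \ref{A}, and it carries the classes responsible for part (4) along the homotopy. It turns out that their positivity is not preserved. Each building block of $B_t$ is itself a family of twists. The twist $t$ is distributed over a finite set of sites in all possible ways, and it cannot vanish at every site. This is the source of simplicity, whose proof needs no $\K$-theory.

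Several other ideas are borrowed. Making an inductive limit simple by adding a summand of small trace at each step is due to Goodearl \cite{Go}. For groups, a similar effect occurs in non-diagonal limits of alternating groups \cite{Za,TT}. The Chern class obstruction is Villadsen's \cite{Vi}, and it was adapted to crossed products by Giol and Kerr \cite{GK}. The passage to two generators uses the wreath product embedding of B.~H. and H.~Neumann \cite{NN}.

Section \ref{S:prelim} fixes notation and states the results we quote. In Section \ref{S:group} we construct the group, prove simplicity and produce the traces. Section \ref{S:homotopy} compares rational with irrational parameters and completes the proof of Theorem \ref{A}. Section \ref{S:appl} contains Theorem \ref{B} and further examples.

\section{Preliminaries}\label{S:prelim}

\subsection{Central extensions and homotopies of twists}
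Let $\Gamma$ be a countable amenable group, let $z\in\Gamma$ be central of infinite order, and put $G=\Gamma/\lk z\rk$. A section $s\colon G\to\Gamma$ with $s(1)=1$ defines an integer valued cocycle $\omega$ by $s(g)s(h)=z^{\omega(g,h)}s(gh)$. We write $C^*_t(\Gamma)$ for the quotient of $C^*(\Gamma)$ by the relation $z=e^{2\pi it}$. Since $G$ is amenable,
\[
C^*_t(\Gamma)\cong C^*_r(G,e^{2\pi it\omega}),
\]
and this algebra is nuclear. Its canonical trace $\tau$ is faithful and vanishes on $\Gamma\setminus\lk z\rk$. If $z\in\Delta\subseteq\Gamma$ is a subgroup, then $C^*_t(\Delta)\subseteq C^*_t(\Gamma)$. From now on, a \emph{trace} is a tracial state.

The cocycles $e^{2\pi it\omega}$ form a twist over the groupoid $G\times[0,1]$. We denote its $\mathrm C^*$-algebra by $\cC(\Gamma)$. Amenable groups satisfy the Baum--Connes conjecture with coefficients \cite{HK}, so the main theorem of \cite{Bo} applies.

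\begin{theorem}[\cite{Bo,ELPW}]\label{T:homotopy}
For each $t\in[0,1]$, evaluation at $t$ induces an isomorphism $\K_*(\cC(\Gamma))\to\K_*(C^*_t(\Gamma))$, which we write as $\xi\mapsto\xi_t$.
\end{theorem}

The canonical traces combine to a $C[0,1]$-valued trace on $\cC(\Gamma)$. Hence $t\mapsto\tau(\xi_t)$ is continuous for every $\xi\in\K_0(\cC(\Gamma))$.

\begin{ex}\label{E:rotation}
Let $H$ be the integer Heisenberg group, with generators $u,v$ and central element $c$ satisfying $vuv^{-1}=cu$. With $z=c$ we obtain the rotation algebras $A_t=C^*_t(H)$. All traces on $A_t$ agree on $\K_0(A_t)$ \cite{El}. For irrational $t$ the algebra $A_t$ is $\cZ$-stable. If $t=p/q$ in lowest terms, then $A_t$ has a unital representation on $\mathbb C^q$ and contains a projection of trace $1/q$ \cite{Ri}.
\end{ex}

\subsection{$\cZ$-stability and comparison}
We use the following facts about separable $\mathrm C^*$-algebras.
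\begin{enumerate}
\item[(Z1)] A unital algebra $B$ is $\cZ$-stable if and only if there is an asymptotically central sequence of unital homomorphisms $\cZ\to B$. Moreover, $\cZ$-stability passes to corners and to inductive limits \cite{TW}.
\item[(Z2)] Let $X$ be a compact metrizable space of finite dimension. A $C(X)$-algebra whose fibres are all $\cZ$-stable is $\cZ$-stable \cite{HRW}.
\item[(Z3)] The crossed product $\cZ^{\otimes k}\rtimes\Sym(k)$ by the permutation action is $\cZ$-stable \cite{HW}. The fixed point algebra $(\cZ^{\otimes k})^{\Sym(k)}$ is a corner in it, and so contains a unital copy of $\cZ$.
\item[(Z4)] A simple, unital, exact, $\cZ$-stable algebra with a trace has strict comparison. In particular, a $\K_0$-class is positive if all traces are strictly positive on it \cite{Ro}.
\item[(Z5)] A simple, unital, infinite-dimensional algebra of finite nuclear dimension is $\cZ$-stable \cite{Wi}.
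\end{enumerate}

We will only test comparison on projections. Let $B$ be simple, unital, nuclear and stably finite. Suppose that $P$ and $P'$ are projections over $B$, that all traces take the same value $r>0$ on $[P]-[P']$, and that $P'$ is not subequivalent to $P$. Then strict comparison fails, and the radius of comparison of $B$ is at least $r$.

\section{Twists over limits of wreath products}\label{S:group}

We begin with a classical way of replacing a finite group by a torsion-free one.

\begin{lemma}\label{L:cover}
Let $D$ be a finite set, and let $\Sym(D)$ act on itself by conjugation. There is a torsion-free group $T(D)$ with an action of $\Sym(D)$ and an equivariant surjection $T(D)\to\Sym(D)$ whose kernel is free abelian of finite rank.
\end{lemma}

\begin{proof}
Let $F$ be the free group on the set $\Sym(D)$, and let $R$ be the kernel of $F\to\Sym(D)$. Put $T(D)=F/[R,R]$, with the action given by conjugating the free generators. Only torsion-freeness needs proof. Suppose that $x^k\in[R,R]$ with $k\geq1$, and let $E=\lk x,R\rk$. The group $E$ is free, so its abelianisation is torsion-free and $x\in[E,E]$. As $E/R$ is cyclic, we get $x\in R$. Since $R/[R,R]$ is torsion-free, $x\in[R,R]$.
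\end{proof}

We now define groups
\[
\Gamma_n=(H\times L_n)^{D_n}\rtimes S_n,\qquad G_n=\Gamma_n/\lk z\rk .
\]
Here $D_n$ is a finite set of \emph{sites}, $S_n$ acts transitively on $D_n$, and $L_n$ is a countable free abelian group. The central element $z$ is the constant function with value $c$. For $a\in H\times L_n$ and $e\in D_n$ we write $a_e$ for the function with value $a$ at $e$ and trivial values elsewhere. The group $G_n$ acts on $D_n$ through its quotient $S_n$.

Let $D_0$ be a point, let $S_0$ be trivial, and let $L_0=\bigoplus_{\NN}\ZZ$. Given $\Gamma_n$, choose a finite quotient $Q_n$ of $G_n$ and a finite set $Y_n$ with $|Y_n|\geq2^{n+3}|Q_n|$. Let $G_n$ act on $X_n=Y_n\sqcup Q_n$, trivially on $Y_n$ and by translation on $Q_n$. Put
\[
D_{n+1}=D_n\times X_n,\qquad L_{n+1}=L_n^{Y_n},\qquad S_{n+1}=T(D_{n+1})\rtimes G_n .
\]
The group $G_n$ acts diagonally on $D_{n+1}$, and hence on $T(D_{n+1})$. The actions of $T(D_{n+1})$ and $G_n$ on $D_{n+1}$ combine to a surjection $S_{n+1}\to\Sym(D_{n+1})$.

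For $x\in X_n$ define $j_x\colon H\times L_n\to H\times L_{n+1}$ as follows. It is the identity on $H$. On $L_n$ it is the inclusion of the $x$-th summand if $x\in Y_n$, and it is trivial if $x\in Q_n$. For $\gamma=(f,s)\in\Gamma_n$ with image $\bar\gamma\in G_n\subseteq S_{n+1}$, set
\[
\iota(\gamma)=(f',\bar\gamma)\in\Gamma_{n+1},\qquad\text{where } f'(e,x)=j_x(f(e)).
\]

\begin{lemma}\label{L:groups}
The map $\iota$ is an injective homomorphism with $\iota(z)=z$. Each $G_n$ is countable, torsion-free, residually finite and virtually nilpotent.
\end{lemma}

\begin{proof}
We have $j_{gx}=j_x$ for $g\in G_n$, so the homomorphism $f\mapsto f'$ is equivariant for the permutation actions of $G_n$. Hence $\iota$ is a homomorphism. It sends $z$ to $z$ and its kernel lies in $\lk z\rk$, so it is injective.

The second claim is clear for $G_0=\ZZ^2\times L_0$. Writing $D=D_{n+1}$, we have
\[
G_{n+1}=\big((H^D/\lk z\rk)\times L_{n+1}^D\big)\rtimes\big(T(D)\rtimes G_n\big).
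\]
The group $H^D/\lk z\rk$ is finitely generated and nilpotent, hence residually finite. It is torsion-free, being a central extension of $\ZZ^{2|D|}$ by $\ZZ^D/\ZZ(1,\dots,1)$. By induction, $G_{n+1}$ is torsion-free. It also contains, with finite index, the direct product of $H^D/\lk z\rk$, $L_{n+1}^D$, and the kernels of the maps from $T(D)$ and $G_n$ to $\Sym(D)$. The other properties follow by induction.
\end{proof}

We identify $\Gamma_n$ with $\iota(\Gamma_n)$ and put
\[
\Gamma=\bigcup_n\Gamma_n,\qquad G=\Gamma/\lk z\rk=\bigcup_nG_n,\qquad B_t=C^*_t(\Gamma).
\]
Thus $G$ is torsion-free and locally virtually nilpotent, and in particular amenable. An element $\gamma\in\Gamma_n$ acts on $D_{n+1}=D_n\times X_n$ diagonally through $\bar\gamma$.

It remains to specify $Q_n$. Enumerate each $G_n$ when it is constructed. Using residual finiteness, choose $Q_n$ so that $G_n\to Q_n$ is injective on the set formed by the first $n$ elements of each of $G_0,\dots,G_n$. Then every finite subset of $G$ maps injectively to $Q_n$ for all large $n$.

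Finally, the proportions $\kappa_n=|Y_n|/|X_n|$ satisfy
\begin{equation}\label{Eq:kappa}
\sum_{n\geq0}(1-\kappa_n)\leq\tfrac14,\qquad\prod_{n\geq0}\kappa_n\geq\tfrac34 .
\end{equation}

We prove simplicity for certain subgroups as well, because Section \ref{S:appl} needs the commutator subgroup. Note that $z\in[\Gamma_0,\Gamma_0]$.

\begin{prop}\label{P:simple}
Let $0<t<1$, and let $\Delta$ be a group with $[\Gamma,\Gamma]\subseteq\Delta\subseteq\Gamma$. Then $C^*_t(\Delta)$ is simple.
\end{prop}

\begin{proof}
Let $\pi\colon C^*_t(\Delta)\to B$ be a non-zero quotient. Let $F\subseteq\Delta$ be a finite set whose elements have distinct non-trivial images in $G$. We will find a state $\varphi$ on $B$ that vanishes on $\pi(F)$. As $F$ exhausts a set of representatives of the non-trivial cosets of $\lk z\rk$, the states $\varphi\circ\pi$ converge weak$^*$ to $\tau$. So $\tau$ vanishes on $\ker\pi$, and $\pi$ is injective because $\tau$ is faithful.

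Choose $n$ such that $F\cup\{1\}$ lies in $\Gamma_n$ and maps injectively to $Q_n$. Put $D=D_{n+1}$ and $\Delta'=\Delta\cap\Gamma_{n+1}$. For $e,e'\in D$, the elements $c_e$, $u_eu_{e'}^{-1}$ and $v_ev_{e'}^{-1}$ are commutators in $\Gamma_{n+1}$, so they lie in $\Delta'$. The image of $\Delta'$ in $\Sym(D)$ contains the alternating group, so it is transitive. The group
\[
N=\Delta\cap\lk u,c\rk^D
\]
is abelian and normal in $\Delta'$. Let $\Omega\subseteq\widehat N$ be the spectrum of the $\mathrm C^*$-algebra generated by $\pi(N)$. It is non-empty and invariant under conjugation by $\Delta'$.

We claim that some point of $\Omega$ is moved by every element of $F$. Take $\chi\in\Omega$. Since
\[
\prod_{e\in D}\chi(c_e)=\chi(z)=e^{2\pi it}\neq1,
\]
there is a site $e$ with $\chi(c_e)\neq1$. After conjugating $\chi$ we may assume that $e\in D_n\times Q_n$. The sites $\gamma e$, for $\gamma\in F\cup\{1\}$, are then distinct points of $D_n\times Q_n$.

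Choose distinct $y',y''\in Y_n$ and sites $e'\in D_n\times\{y'\}$ and $e''\in D_n\times\{y''\}$. Put $x=u_eu_{e'}^{-1}\in N$. For $\gamma\in F$ we have $\gamma e'\in D_n\times\{y'\}$ and
\[
\gamma c_e\gamma^{-1}=c_{\gamma e},\qquad
\gamma x\gamma^{-1}\in u_{\gamma e}u_{\gamma e'}^{-1}\lk c\rk^D .
\]
Consider $a_\gamma=v_{\gamma e}v_{e''}^{-1}\in\Delta'$. It commutes with $\lk c\rk^D$, with $x$, and with $\delta x\delta^{-1}$ for every $\delta\in F\setminus\{\gamma\}$. On the other hand,
\[
a_\gamma(\gamma x\gamma^{-1})a_\gamma^{-1}=c_{\gamma e}\,\gamma x\gamma^{-1}.
\]
Go through the elements $\gamma\in F$ one at a time. If both
\[
\chi(\gamma c_e\gamma^{-1})=\chi(c_e)\quad\text{and}\quad\chi(\gamma x\gamma^{-1})=\chi(x),
\]
replace $\chi$ by $\chi\circ\Ad a_\gamma$. This multiplies $\chi(\gamma x\gamma^{-1})$ by $\chi(c_{\gamma e})=\chi(c_e)\neq1$, so the second equality now fails. The values in the equalities for the other elements of $F$ do not change. At the end $\chi\circ\Ad\gamma\neq\chi$ for all $\gamma\in F$, which proves the claim.

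Extend this $\chi$ to a state $\varphi$ on $B$. Then $\pi(N)$ lies in the multiplicative domain of $\varphi$. For $\gamma\in F$ and $a\in N$ we obtain
\[
\varphi(\pi(\gamma))\chi(a)=\varphi(\pi(\gamma a))=\chi(\gamma a\gamma^{-1})\varphi(\pi(\gamma)).
\]
Hence $\varphi(\pi(\gamma))=0$.
\end{proof}

The proof above exploited the small set of sites $D_n\times Q_n$. The traces, and later the Chern classes, come from the remaining sites. Identify $C^*_t(H\times L_n)$ with $A_t\otimes C(\widehat{L_n})$. Sending $(f,s)$ to the diagonal matrix with entries $f(e)$ times the permutation matrix of $s$ maps $z$ to the scalar $e^{2\pi it}$. It therefore defines a unital homomorphism
\[
\rho_n\colon C^*_t(\Gamma_n)\to M_{D_n}\big(A_t\otimes C(\widehat{L_n})\big).
\]
We have $\widehat{L_{n+1}}=(\widehat{L_n})^{Y_n}$, with coordinate projections $\mathrm{pr}_y$. Splitting $D_{n+1}$ into the sets $D_n\times\{y\}$ and $D_n\times Q_n$, the definition of $\iota$ gives
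\begin{equation}\label{Eq:blocks}
\rho_{n+1}(\gamma)=\bigoplus_{y\in Y_n}\mathrm{pr}_y^*\rho_n(\gamma)\ \oplus\ \big(\mathrm{ev}_1\rho_n(\gamma)\otimes\lambda_{Q_n}(\bar\gamma)\big)
\qquad(\gamma\in\Gamma_n).
\end{equation}
Here $\mathrm{ev}_1$ is evaluation at the trivial character, and $\lambda_{Q_n}$ is the regular representation of $Q_n$. The last summand is constant as a function on $\widehat{L_{n+1}}$.

Fix a basis element $l_0\in L_0$, an element $y\in Y_0$, and distinct sites $e,e'\in D_1$. Put $l=j_y(l_0)$ and
\[
w=l_e\,l_{e'}^{-1}\in[\Gamma_1,\Gamma_1].
\]

\begin{prop}\label{P:traces}
For every $t$ and every $\lambda\in\TT$ there is a trace on $B_t$ for which the spectral measure of $w$ has an atom at $\lambda$.
\end{prop}

\begin{proof}
Choose $\chi_0\in\widehat{L_0}$ with $\chi_0(l_0)=\lambda$, and put $\chi_{n+1}=(\chi_n)_{y\in Y_n}$. Let $\mathrm{tr}$ be the normalised matrix trace. Then
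\[
\tau_n=(\mathrm{tr}\otimes\tau\otimes\mathrm{ev}_{\chi_n})\circ\rho_n
\]
is a trace on $C^*_t(\Gamma_n)$. By \eqref{Eq:blocks}, the restriction of $\tau_{n+1}$ to $C^*_t(\Gamma_n)$ equals $\kappa_n\tau_n+(1-\kappa_n)\tau_n'$ for some trace $\tau_n'$. By \eqref{Eq:kappa}, the $\tau_n$ converge in norm on each $C^*_t(\Gamma_m)$. The limit extends to a trace $\tau_\infty$ on $B_t$, and
\begin{equation}\label{Eq:dominate}
\tau_\infty\geq\tfrac34\,\tau_m\quad\text{on }C^*_t(\Gamma_m)_+\text{ for every }m.
\end{equation}
The value of $\rho_1(w)$ at $\chi_1$ is a diagonal matrix with scalar entries, one of which is $\lambda$. So \eqref{Eq:dominate} with $m=1$ gives the atom.
\end{proof}

\begin{lemma}\label{L:atoms}
Let $B$ be a separable unital $\mathrm C^*$-algebra with a unitary $w$. Suppose that every $\lambda\in\TT$ is an atom of the spectral measure of $w$ for some trace on $B$. Then $B$ has uncountably many extremal traces.
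\end{lemma}

\begin{proof}
Suppose there are only countably many. By Choquet's theorem, every trace is a countable convex combination of them. Each of them has countably many atoms, so only countably many $\lambda$ can occur.
\end{proof}

\section{Comparison along the homotopy}\label{S:homotopy}

So far all parameters $0<t<1$ have behaved alike. We now separate them, starting with the irrational ones.

\begin{prop}\label{P:irrational}
If $t$ is irrational, then $B_t$ is $\cZ$-stable.
\end{prop}

\begin{proof}
By (Z1) it is enough to treat $C^*_t(\Gamma_n)$. Put $D=D_n$. The joint spectrum of the commuting unitaries $c_e$ lies in
\[
P=\Big\{\mu\in\TT^D:\prod_{e\in D}\mu_e=e^{2\pi it}\Big\}.
\]
Symmetric functions of the $c_e$ are central. So $C^*_t(\Gamma_n)$ is a $C(P/\Sym(D))$-algebra, and the base space has finite dimension. By (Z2) it suffices to show that the fibre $B$ over an orbit $O\subseteq P$ is $\cZ$-stable.

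In $B$, the $c_e$ have joint spectral projections $p_\mu$, for $\mu\in O$, with sum $1$. They commute with $(H\times L_n)^D$ and are permuted by $S_n$. As $t$ is irrational, some coordinate of a point of $O$ equals $e^{2\pi ir}$ with $r$ irrational. The sets
\[
E(\mu)=\{e\in D:\mu_e=e^{2\pi ir}\},\qquad\mu\in O,
\]
all have the same size $k\geq1$. The copies of $H$ at the sites of $E(\mu)$ define a unital homomorphism $\Phi_\mu\colon A_r^{\otimes E(\mu)}\to p_\mu Bp_\mu$. On symmetric tensors it does not matter how we number $E(\mu)$. We thus get a unital homomorphism
\[
\Phi=\sum_{\mu\in O}\Phi_\mu\colon(A_r^{\otimes k})^{\Sym(k)}\to B
\]
whose image commutes with $S_n$ and with $L_n^D$.

Let $\psi_i\colon\cZ\to A_r$ be an asymptotically central sequence of unital homomorphisms. Let $\beta\colon\cZ\to(\cZ^{\otimes k})^{\Sym(k)}$ be a unital homomorphism, as in (Z3). For $h\in H$, the element $h_ep_\mu$ lies in the image of $\Phi_\mu$ if $e\in E(\mu)$, and it commutes with that image otherwise. Hence the maps $\Phi\circ\psi_i^{\otimes k}\circ\beta$ also commute asymptotically with $H^D$. They are therefore asymptotically central in $B$, and (Z1) applies.
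\end{proof}

For a rational parameter we take a projection of least trace in the rotation algebra, extend its class over the homotopy, and multiply by a virtual bundle on $\widehat{L_0}$.

\begin{theorem}\label{T:rational}
Let $\theta=p/q\in(0,1)$ be in lowest terms, and let $d\geq1$. There is a class $\xi\in\K_0(\cC(\Gamma))$ such that
\begin{enumerate}
\item every trace on $B_\theta$ takes the value $d/q$ on $\xi_\theta$,
\item $2\xi_\theta$ is positive, but $\xi_\theta$ is not, and
\item $\xi_t$ is positive for all irrational $t$ close to $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p_0\in A_\theta$ be a projection of trace $1/q$. By Theorem \ref{T:homotopy} there is a class $\zeta\in\K_0(\cC(H))$ with $\zeta_\theta=[p_0]$. Regard $M=(\TT^2)^{2d}$ as a direct factor of $\widehat{L_0}=\TT^{\NN}$. Let $\mathcal L_i$ be the pull-back to $M$ of a line bundle of degree one on the $i$-th copy of $\TT^2$, and put
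\[
\eta=[\mathcal L_1]+\dots+[\mathcal L_{2d}]-d\,[1]\in\K^0(M).
\]
This class has rank $d$. Its total Chern class is $\prod_i(1+c_1(\mathcal L_i))$, so $c_{2d}(\eta)$ generates $H^{4d}(M;\ZZ)$. We have $\cC(\Gamma_0)=\cC(H)\otimes C(\widehat{L_0})$. Let $\xi$ be the image of $\zeta\otimes\eta$ in $\K_0(\cC(\Gamma))$.

An extremal trace on $A_t\otimes C(\widehat{L_0})$ is the product of a trace on $A_t$ and a point evaluation. By Example \ref{E:rotation}, every trace on $C^*_t(\Gamma_0)$ therefore takes the value $d\,\tau(\zeta_t)$ on $\zeta_t\otimes\eta$. This proves (1). Since $\tau(\zeta_t)>0$ for $t$ near $\theta$, part (3) follows from Proposition \ref{P:irrational} and (Z4).

The class $2\eta$ has rank $2d=\frac12\dim M$, so it is the class of a vector bundle. Hence $2\xi_\theta$ is positive.

Suppose that $\xi_\theta$ is positive. By continuity of ordered $\K_0$, the class $[p_0]\otimes\eta$ becomes positive in $\K_0(C^*_\theta(\Gamma_n))$ for some $n\geq1$. Put $Y=Y_0\times\dots\times Y_{n-1}$. Then $\widehat{L_n}=(\widehat{L_0})^Y$, and $|Y|\geq\frac34|D_n|$ by \eqref{Eq:kappa}.

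Compose $\rho_n$ with a unital representation $\pi\colon A_\theta\to M_q$ and with restriction to $M^Y\subseteq\widehat{L_n}$. This gives a unital homomorphism
\[
\rho\colon C^*_\theta(\Gamma_n)\to M_{q|D_n|}\big(C(M^Y)\big),
\]
and $x=\rho_*([p_0]\otimes\eta)$ is the class of a vector bundle on $M^Y$. The normalised trace at any point of $M^Y$ induces a trace on $C^*_\theta(\Gamma_0)$. So the rank of $x$ is
\[
q|D_n|\cdot d/q=d|D_n|.
\]

Iterating \eqref{Eq:blocks}, the restriction of $\rho$ to $C^*_\theta(\Gamma_0)$ is the direct sum of the maps $\pi\otimes\mathrm{pr}_y^*$, for $y\in Y$, and one homomorphism with values in the constant functions. The projection $\pi(p_0)$ has rank one. Thus
\[
x=\sum_{y\in Y}\mathrm{pr}_y^*\eta+m\,[1]
\]
for some integer $m$, and
\[
c_{2d|Y|}(x)=\prod_{y\in Y}\mathrm{pr}_y^*c_{2d}(\eta)\neq0 .
\]
But $2d|Y|\geq\frac32d|D_n|$ exceeds the rank of $x$, and the Chern classes of a vector bundle vanish above its rank. This contradiction proves (2).
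\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $G=\Gamma/\lk z\rk$ from Section \ref{S:group}, and let $\omega$ be a cocycle for this central extension. Part (1) follows from Propositions \ref{P:simple} and \ref{P:traces} and Lemma \ref{L:atoms}. Part (2) is Theorem \ref{T:homotopy}, and part (3) is Proposition \ref{P:irrational}.

Let $\theta=p/q$. Theorem \ref{T:rational} shows that $\K_0(B_\theta)$ is not weakly unperforated. Write $\xi_\theta=[P]-[P']$ with projections $P$ and $P'$. Every trace takes the value $d/q$ on this class, and $P'$ is not subequivalent to $P$. So the radius of comparison is at least $d/q$ for every $d$. The remaining claims follow from (Z4) and (Z5).
\end{proof}

\section{Applications}\label{S:appl}

\subsection{Finitely generated groups}
Let $\Gamma$ be as in Section \ref{S:group}, and put $\Delta=[\Gamma,\Gamma]$. Choose a sequence $(\gamma_k)_{k\geq0}$ in which every element of $\Gamma$ occurs infinitely often. Define $f\colon\ZZ\to\Gamma$ by $f(2^k)=\gamma_k$ and $f(i)=1$ for all other $i$. Let $s$ be the shift in the unrestricted wreath product $\Gamma^{\ZZ}\rtimes\ZZ$, and put
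\[
\Lambda=\lk f,s\rk .
\]
We write $\delta_i(\gamma)$ for the function with value $\gamma$ at $i$ and trivial values elsewhere.

\begin{lemma}\label{L:two}
The group $\bigoplus_\ZZ\Delta$ is a normal subgroup of $\Lambda$ with quotient $\ZZ\wr\ZZ$. If $g\in\Lambda\cap\Gamma^\ZZ$ is not in $\bigoplus_\ZZ\Delta$, then there is $m\neq0$ such that $g(i)=u^m$ for infinitely many $i$, where $u\in H\subseteq\Gamma_0$.
\end{lemma}

\begin{proof}
A non-zero integer is a difference of two powers of $2$ in at most one way. So the supports of two distinct translates of $f$ share at most one point, and their commutator lies in $\bigoplus_\ZZ\Delta$. For $k\neq k'$, the commutator of $f(\,\cdot+2^k)$ and $f(\,\cdot+2^{k'})$ is $\delta_0([\gamma_k,\gamma_{k'}])$. Hence $\Lambda$ contains $\bigoplus_\ZZ\Delta$, which is normal in the whole wreath product.

Modulo this subgroup, an element $g\in\Lambda\cap\Gamma^\ZZ$ is a finite product $\prod_jf(\,\cdot-j)^{m_j}$. For each $j$ we then have $g(2^k+j)=\gamma_k^{m_j}$ for all large $k$. If $m_j\neq0$, then $g$ takes the value $u^{m_j}\neq1$ infinitely often. This proves the second claim. It also shows that the translates of $f$ form a basis of a free abelian group in the quotient, which is therefore $\ZZ\wr\ZZ$.
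\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $K$ be the kernel of the product map $\bigoplus_\ZZ\lk z\rk\to\lk z\rk$. It is normal in $\Lambda$. Put $\Gamma^*=\Lambda/K$. The image $z^*$ of $\delta_0(z)$ is central and has infinite order. The group $G^*=\Gamma^*/\lk z^*\rk$ has two generators. It has the normal subgroup $\bigoplus_\ZZ(\Delta/\lk z\rk)$ with quotient $\ZZ\wr\ZZ$, so it is torsion-free and elementary amenable. Let $\omega^*$ be a cocycle for $\Gamma^*\to G^*$, and fix $0<t<1$.

The image of $\bigoplus_\ZZ\Delta$ generates the subalgebra
\[
C=\bigotimes_\ZZ C^*_t(\Delta)\subseteq C^*_t(\Gamma^*),
\]
which is simple by Proposition \ref{P:simple}. By \cite{PR}, the algebra $C^*_t(\Gamma^*)$ is a twisted crossed product of $C$ by $\ZZ\wr\ZZ$, where the automorphisms are given by conjugation with coset representatives. A reduced twisted crossed product of a simple algebra by a discrete group is simple if every non-trivial group element acts by an outer automorphism \cite{Be}. So we must show that $\Ad g$ is outer on $C$ for each $g\in\Lambda\setminus\bigoplus_\ZZ\Delta$.

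Choose distinct sites $e,e'\in D_0\times Y_0$, and put $a=v_ev_{e'}^{-1}\in\Delta\setminus\lk z\rk$. The group $G_0$ fixes both sites, so for $m\neq0$ we have
\[
u^mau^{-m}a^{-1}=c_e^{-m}c_{e'}^{m}\notin\lk z\rk .
\]
We claim that $g\delta_i(a)g^{-1}$ and $\delta_i(a)$ have different images in $G^*$ for infinitely many $i$. If $g\notin\Gamma^\ZZ$, then the two functions are supported at different points, and this holds for all $i$. If $g\in\Gamma^\ZZ$, it follows from Lemma \ref{L:two} and the last formula.

For these $i$ the two unitaries are orthogonal with respect to the canonical trace. Hence
\[
\|g\delta_i(a)g^{-1}-\delta_i(a)\|\geq\sqrt2 .
\]
The elements $\delta_i(a)$ are asymptotically central in $C$ as $|i|\to\infty$, so $\Ad g$ is not inner. Thus $C^*_t(\Gamma^*)$ is simple.

Finally, let $\lambda\in\TT$, and let $\tau_\infty$ be the trace from Proposition \ref{P:traces}, restricted to $C^*_t(\Delta)$. It is invariant under conjugation by $\Gamma$, because it comes from a trace on $B_t$. So $\bigotimes_\ZZ\tau_\infty$ is a $\Lambda$-invariant trace on $C$. Composing it with the canonical conditional expectation gives a trace on $C^*_t(\Gamma^*)$. For this trace, the spectral measure of $\delta_0(w)$ has an atom at $\lambda$. Lemma \ref{L:atoms} finishes the proof.
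\end{proof}

\subsection{Further examples}
Question (I) also has a negative answer for non-amenable groups and for locally finite groups.

\begin{ex}
Pull the cocycle of Theorem \ref{B} back to $G^*\times F_2$, where $F_2$ is the free group of rank two. The reduced twisted group algebra is the minimal tensor product $C^*_t(\Gamma^*)\otimes C^*_r(F_2)$. It is simple because both factors are, and it has uncountably many extremal traces by Lemma \ref{L:atoms}.
\end{ex}

\begin{ex}
In Section \ref{S:group}, replace $H$ by the Heisenberg group over $\ZZ/2$, replace $L_0$ by $\ZZ/2$, and replace $T(D)$ by $\Sym(D)$. All the groups $\Gamma_n$ are then finite, and the relation $z=-1$ defines a $\{\pm1\}$-valued cocycle on a locally finite group. The proofs of Proposition \ref{P:simple} and of \eqref{Eq:dominate} apply unchanged. Starting from the trivial character $\chi_0$, we get $\operatorname{Re}\tau_\infty(l_0)\geq\frac34-\frac14>0$ for the generator $l_0$ of $L_0$. So this twisted group algebra is a simple AF algebra with more than one trace.
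\end{ex}

In our construction, the failure of comparison and the additional traces both come from the sites indexed by $Y_n$. The examples therefore leave open whether a simple twisted group $\mathrm C^*$-algebra with a unique trace must have strict comparison. By \cite{BKKO}, that question contains the untwisted case of (II).

\begin{thebibliography}{99}

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. 242 (2025).

\bibitem{Be} E. B\'edos, \emph{Discrete groups and simple $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. 109 (1991).

\bibitem{BO16} E. B\'edos and T. Omland, \emph{On twisted group $C^*$-algebras associated with FC-hypercentral groups and other related groups}, Ergodic Theory Dynam. Systems 36 (2016).

\bibitem{BO18} E. B\'edos and T. Omland, \emph{On reduced twisted group $C^*$-algebras that are simple and/or have a unique trace}, J. Noncommut. Geom. 12 (2018).

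\bibitem{Bo} C. B\"onicke, \emph{K-theory and homotopies of twists on ample groupoids}, J. Noncommut. Geom. 15 (2021).

\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017).

\bibitem{BK} R. S. Bryder and M. Kennedy, \emph{Reduced twisted crossed products over $C^*$-simple groups}, Int. Math. Res. Not. IMRN (2018).

\bibitem{ELPW} S. Echterhoff, W. L\"uck, N. C. Phillips and S. Walters, \emph{The structure of crossed products of irrational rotation algebras by finite subgroups of $\mathrm{SL}_2(\ZZ)$}, J. Reine Angew. Math. 639 (2010).

\bibitem{EGM} C. Eckhardt, E. Gillaspy and P. McKenney, \emph{Finite decomposition rank for virtually nilpotent groups}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem{El} G. A. Elliott, \emph{On the K-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group}, in: Operator Algebras and Group Representations, Vol.~I, Pitman, 1984.

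\bibitem{GK} J. Giol and D. Kerr, \emph{Subshifts and perforation}, J. Reine Angew. Math. 639 (2010).

\bibitem{Go} K. R. Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. 36 (1992).

\bibitem{HK} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).

\bibitem{HRW} I. Hirshberg, M. R{\o}rdam and W. Winter, \emph{$C_0(X)$-algebras, stability and strongly self-absorbing $C^*$-algebras}, Math. Ann. 339 (2007).

\bibitem{HW} I. Hirshberg and W. Winter, \emph{Permutations of strongly self-absorbing $C^*$-algebras}, Internat. J. Math. 19 (2008).

\bibitem{NN} B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 34 (1959).

\bibitem{Om} T. Omland, \emph{Selflessness for twisted group $C^*$-algebras of amenable groups and their inclusions}, arXiv:2606.27198.

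\bibitem{Pa} J. A. Packer, \emph{Twisted group $C^*$-algebras corresponding to nilpotent discrete groups}, Math. Scand. 64 (1989).

\bibitem{PR} J. A. Packer and I. Raeburn, \emph{Twisted crossed products of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. 106 (1989).

\bibitem{RTV} S. Raum, H. Thiel and E. Vilalta, \emph{Strict comparison for twisted group $C^*$-algebras}, preprint, 2025.

\bibitem{Ri} M. A. Rieffel, \emph{$C^*$-algebras associated with irrational rotations}, Pacific J. Math. 93 (1981).

\bibitem{Ro} M. R{\o}rdam, \emph{The stable and the real rank of $\cZ$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).

\bibitem{Sl} J. Slawny, \emph{On factor representations and the $C^*$-algebra of canonical commutation relations}, Comm. Math. Phys. 24 (1972).

\bibitem{TT} S. Thomas and R. Tucker-Drob, \emph{Invariant random subgroups of inductive limits of finite alternating groups}, J. Algebra 503 (2018).

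\bibitem{TW} A. S. Toms and W. Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{Vi} J. Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. 154 (1998).

\bibitem{Wi} W. Winter, \emph{Nuclear dimension and $\cZ$-stability of pure $C^*$-algebras}, Invent. Math. 187 (2012).

\bibitem{Za} A. E. Zalesskii, \emph{Group rings of inductive limits of alternating groups}, Leningrad Math. J. 2 (1991).

\end{thebibliography}

\end{document}
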